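# The Shannon Capacity of Cognitive Access under a Primary ARQ Process

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the Shannon capacity of a Secondary User (SU) that shares a block-fading channel with an oblivious Primary User (PU) running hybrid ARQ, under constraints on the PU throughput and the SU power. The result holds for every ARQ deadline, for general fading laws, for repetition and incremental redundancy, and for every capacity-achieving PU code. The converse covers all SU codes, including those tailored to the PU codebook. With either delayed state feedback or full output feedback, the capacity is the value of a control problem over one ARQ cycle. For Type-I ARQ with output feedback, this problem is a Markov decision process with two real state variables. For on/off access, independent Gaussian signaling with one feedback bit per slot is within 1 bit/s/Hz of the output-feedback capacity, and within 0.35 bit/s/Hz if the fading phases are uniform. For Rayleigh fading, a closed-form expression gives the capacity within 3 bits/s/Hz for all system parameters. It follows that forward-backward interference cancellation and chain decoding can fall short of capacity by an unbounded factor.

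**Index Terms**—Cognitive radio, ARQ, channel capacity, feedback, Markov decision processes, interference cancellation

## I. Introduction

A legacy link that uses ARQ creates interference with memory, since one message occupies several consecutive slots. A cognitive link can exploit this memory. It also influences it, because its own transmissions provoke retransmissions.

Michelusi, Popovski, Simeone, Levorato and Zorzi [1] studied this interaction for a secondary receiver that decodes the primary packet and removes it from later and earlier slots. They called these operations forward and backward interference cancellation (FIC/BIC), and found the best access policy for them. *Chain decoding* [2], [3] adds selective secondary retransmissions, and is optimal among the fixed-rate packet protocols considered in those works. These results fix the coding and decoding architecture in advance. They leave open how much information the SU can deliver by any method.

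We answer this question. The capacity is obtained by replacing the primary codeword with a Gaussian variable, letting the SU send causal linear combinations of Gaussian variables, and capping the information about the primary signal at the primary rate (Theorem 1). Thus no algebraic structure of a capacity-achieving primary code can be exploited. We then reduce the formula to a small Markov decision process (Theorem 2), and show that simple signaling is nearly or exactly optimal (Theorems 3 and 4). For Rayleigh fading we obtain a closed form within a constant gap (Theorem 5). It shows that *one silent round removes the primary interference from an entire ARQ cycle at a bounded cost in rate, even if the primary packet is never decoded*.

The main difficulty is the converse. The interference is not Gaussian, and the length of a cycle depends on the SU's message and on the noise. We bound the likelihood of each received block through its empirical Gram matrix, and then convert an arbitrary code into a linear policy that has exactly the same effect on the PU.

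Tannious and Nosratinia [4] proposed cancelling primary retransmissions. Access control under a primary ARQ process is studied in [5], [6]. Eswaran, Gastpar and Ramchandran [7] give information-theoretic limits when ARQ feedback is used to protect the PU, in a model where the secondary channel carries no primary codeword to exploit. Without ARQ, the choice between decoding interference and treating it as noise is analyzed in [8], [9].

Several tools are borrowed. The form of our linear policies is that of Cover and Pombra [10]. Lemma 1 is a version of known facts about the output of good codes [11]–[13]. Subtracting an undecoded copy of the interference is the mechanism of blind interference alignment [14].

Section II gives the model and Section III the optimization problem. Section IV states the capacity results. Sections V and VI treat the degenerate network and Rayleigh fading, and Section VII concludes. The theorems are proved in the appendices.

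## II. System Model

The primary and secondary transmitters and receivers are denoted PUtx, PUrx, SUtx and SUrx. Logarithms are natural, $x\wedge y=\min\{x,y\}$, and $\|\cdot\|$ is the Frobenius norm. A slot has $n$ complex symbols. Boldface denotes row vectors of length $n$ or matrices with $n$ columns. A superscript $t$ stacks rounds $1,\dots,t$.

An *ARQ cycle* consists of the rounds $t=1,\dots,\tau$ devoted to one primary message, one slot per round. It ends at the first ACK or at the deadline $D$. In round $t$, SUrx receives

$$
\mathbf Y_t=h_t\mathbf X_t+\mathbf N_t,\qquad \mathbf N_t=g_t\mathbf S_t+\mathbf Z_t. \tag{1}
$$

Here $\mathbf X_t$ and $\mathbf S_t$ are the SU and PU signals, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The pairs $(h_t,g_t)$ are i.i.d. over slots. The SNRs $\gamma_s=|h|^2$ and $\gamma_{ps}=|g|^2$ have finite means $\bar\gamma_s$ and $\bar\gamma_{ps}$. Only SUrx knows the current gains.

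### A. Operation of the PU

In each cycle the PU draws an independent uniform message $J$ from a fixed codebook of size $e^{nR_n}$, where $R_n\to R\in(0,\infty)$. Its codeword $\mathbf S\in\mathbb C^{d\times n}$ satisfies $\mathbf S\mathbf S^*=nI$. We allow two formats.

- *Repetition* (Type-I ARQ or Chase combining): $d=1$ and $\mathbf S_t=\mathbf S$.
- *Incremental redundancy* (IR): $d=D$ and $\mathbf S_t$ is row $t$ of $\mathbf S$.

For a matrix $A$ with $d$ columns, put $\mathcal I(A)=\log\det(I+AA^*)$. The code sequence is assumed to be *capacity-achieving*: for each fixed $A$ with $\mathcal I(A)>R$, the message can be decoded from $A\mathbf S+\mathbf Z$ with error probability tending to zero. For repetition, this just says that the code is reliable at every SNR above $e^R-1$. For IR, it is a universality property that random codes have.

Write $\mathbf N^t=G_t\mathbf S+\mathbf Z^t$ and $m_t=\mathcal I(G_t)$, with $m_0=0$. Then

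$$
m_t=\log\Big(1+\sum_{j\le t}|g_j|^2\Big)\ \text{(repetition)},\qquad
m_t=\sum_{j\le t}\log(1+|g_j|^2)\ \text{(IR)}.
$$

In each slot the SU selects a power level $p_t$ from a finite set $\mathcal P\subset[0,1]$ containing $0$. PUrx sends a NACK if and only if $U_t\le q_t(p_1,\dots,p_t)$. The functions $q_t$ are given, and the $U_t$ are independent uniform variables that represent the fading at PUrx. Both SU terminals hear the ACK/NACK.

**Remark 1.** The model of [1] has repetition, $\mathcal P=\{0,1\}$, and the Type-I rule

$$
q_t=q(p_t)=\Pr\Big(R>\log\Big(1+\frac{\gamma_p}{1+p_t\gamma_{sp}}\Big)\Big),
$$

where $\gamma_p$ and $\gamma_{sp}$ are the direct and cross SNRs at PUrx. We keep its assumption that PUrx is oblivious and responds only to the SU's power level; see [15] for the usual motivation. In particular, PUrx neither decodes the SU nor benefits from correlation between $\mathbf X_t$ and $\mathbf S_t$.

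### B. Operation of the SU

An SU code conveys a uniform message $M$ over $\nu$ slots, starting at the beginning of a cycle, with $\|\mathbf X_t\|^2\le np_t$ in each slot. The levels and signals are arbitrary functions of the message, the past feedback, the PU codebook and shared randomness. We consider two kinds of feedback from SUrx after each slot.

- *State feedback:* SUrx reports $(h_t,g_t)$ and $\beta_n$ further bits of its choice, where $\beta_n=o(n)$. This includes the feedback used in [1]–[3].
- *Output feedback:* SUrx reports $(h_t,g_t,\mathbf Y_t)$. For this model we assume that $\gamma_{ps}$ has no atoms, so that $m_t\ne R$ almost surely.

Let $T_p^{(\mathrm I)}>0$ be the PU throughput when the SU is always idle. Let $\epsilon_{\rm PU}>0$ be the tolerated relative loss and $P_{\rm th}>0$ the average power limit. The cost of a slot is the vector

$$
c_t=\Big((1-\epsilon_{\rm PU})T_p^{(\mathrm I)}-R\cdot 1\{\mathrm{ACK}\},\ \ p_t-P_{\rm th}\Big).
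$$

**Definition 1.** A rate $r$ is *achievable* if, for every $\delta>0$, some code with $n,\nu\ge1/\delta$ has at least $e^{n\nu(r-\delta)}$ messages, error probability at most $\delta$, and expected total cost at most $\delta\nu$ in each component. The suprema of achievable rates under state and output feedback are $C_{\rm st}$ and $C_{\rm out}$.

## III. Policy Definition and Optimization Problem

We describe one cycle by a Gaussian model that has no block length. Let the entries of $S\in\mathbb C^d$ and the variables $V_1,\dots,V_D,Z_1,\dots,Z_D$ be independent $\mathcal{CN}(0,1)$. Define $S_t$ according to the format, and put

$$
N_t=g_tS_t+Z_t,\qquad Y_t=h_tX_t+N_t.
$$

The variables *available* to the SU in round $t$ form the space

$$
\mathcal A_t=\begin{cases}
\operatorname{span}(V^t)&\text{state feedback},\\
\operatorname{span}(V^t,N^{t-1})&\text{output feedback, }m_{t-1}<R,\\
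\operatorname{span}(V^t,N^{t-1},S)&\text{output feedback, }m_{t-1}>R.
\end{cases}
$$

**Definition 2.** A *linear policy* $\mu$ selects, in each round, a level $p_t\in\mathcal P$ and a variable $X_t\in\mathcal A_t$ with $\operatorname{Var}X_t\le p_t$. The level and the coefficients of $X_t$ are measurable functions of $(h^{t-1},g^{t-1})$ and an independent random seed. The ACKs and $\tau$ are generated as in Section II.

Variances and covariances are always computed with the gains, the seed and $\tau$ held fixed. Let $K=\operatorname{Cov}(Y^\tau)$ and $K'=\operatorname{Cov}(Y^\tau\mid S)$. The *reward* of the cycle is

$$
\Phi=\min\{\log\det K,\ R+\log\det K'\}-(m_\tau\wedge R). \tag{2}
$$

For a second form of the reward, define

$$
a_t=\log\operatorname{Var}(Y_t\mid Y^{t-1},S),\qquad
b_t=\log\operatorname{Var}(Y_t\mid Y^{t-1}),
$$

and $\ell_t=\sum_{j\le t}(b_j-a_j)=I(S;Y^t)$. Then

$$
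\Phi=\sum_{t\le\tau}a_t-\big[(m_\tau\wedge R)-(\ell_\tau\wedge R)\big]. \tag{3}
$$

We have $0\le a_t\le\log(1+p_t|h_t|^2)$, so $\det K\ge\det K'\ge1$. The bracket in (3) is the loss due to interference, and it is nonnegative. Indeed, if $m_\tau<R$, then $Y^\tau$ lies in the span of $(V^\tau,N^\tau)$, so $\ell_\tau\le m_\tau$. Hence

$$
-R\le\Phi\le\sum_{t\le\tau}\log(1+p_t|h_t|^2). \tag{4}
$$

The optimization problem is

$$
\Gamma(\delta)=\sup_\mu\ \frac{\mathbb E\Phi}{\mathbb E\tau}\qquad\text{s.t.}\qquad
\frac{\mathbb E\sum_{t\le\tau}c_t}{\mathbb E\tau}\le(\delta,\delta). \tag{5}
$$

Mixing policies through the seed shows that the attainable pairs of reward and cost per slot form a convex set. This set is bounded by (4). The idle policy has zero reward and strictly negative costs. Thus $\Gamma$ is concave, finite and nonnegative near $0$, and therefore continuous at $0$.

## IV. Capacity and Optimal Policies

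**Theorem 1.** *Under either feedback model, for every deadline and every capacity-achieving PU code in either format, the capacity of the SU is $\Gamma(0)$.*

*Proof.* See Appendices A–C. ∎

In particular, the capacity depends on the PU code only through its rate and format. It does not depend on the additional $o(n)$ feedback bits.

### A. Output Feedback

For Type-I ARQ, the history of a cycle reduces to the pair $(\ell,m)$. These numbers measure what SUrx learns about the primary signal without and with knowledge of the SU message.

**Theorem 2.** *For Type-I ARQ, $C_{\rm out}$ is the optimal average reward of the following Markov decision process, subject to nonpositive average costs.*

1. *The state is $(t,\ell,m)$, initially $(1,0,0)$. Put $\rho^2=1-e^{\ell-m}$ if $m<R$, and $\rho^2=1$ otherwise.*
2. *An action is a triple $(p,y,z)\in\mathcal P\times[0,\infty)\times\mathbb C$ with*
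$$
y+|z|^2\le p,\qquad |z|^2\le\rho^2(y+|z|^2). \tag{6}
$$
3. *After $(h,g)$ is drawn, set*
$$
\ell'=\ell+\log\Big(1+\frac{|hz+ge^{-\ell/2}|^2}{1+|h|^2y}\Big),\qquad m'=\log(e^m+|g|^2). \tag{7}
$$
*The reward is $\log(1+|h|^2y)+(\ell'\wedge R)-(\ell\wedge R)-(m'\wedge R)+(m\wedge R)$.*
4. *If $t<D$, the next state is $(t+1,\ell',m')$ with probability $q(p)$. In all other cases it is $(1,0,0)$.*

*Proof.* See Appendix D. ∎

### B. White Signaling

Call a policy *white* if $X_t=\sqrt{p_t}\,V_t$. Let $C_{\rm wh}$ be the value of (5) at $\delta=0$ over white policies. For repetition, their reward is

$$
\Phi=\sum_{t\le\tau}\log(1+p_t|h_t|^2)-\psi\Big(\sum_{t\le\tau}|g_t|^2\Big)+\psi\Big(\sum_{t\le\tau}\frac{|g_t|^2}{1+p_t|h_t|^2}\Big), \tag{8}
$$

where $\psi(x)=\log(1+x)\wedge R$. To implement a white policy, SUrx need only report the next level. For on/off access this takes one bit per slot.

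**Theorem 3.** *In either format,*

$$
C_{\rm wh}\le C_{\rm st}\le C_{\rm out}\le C_{\rm wh}+\log2.
$$

*If $hg^*$ is circularly symmetric, $\log 2$ can be replaced by $0.237$, which is less than $0.35$ bit. For IR, $C_{\rm st}=C_{\rm wh}$.*

*Proof.* See Appendix D. ∎

**Example 1.** White policies are not always optimal. Take repetition, $D=2$, $h=g=1$, $R>\log3$, $\mathcal P=\{0,1\}$, $P_{\rm th}=1$ and a constant $q\in(0,1)$. Then $\Phi=\log\det K-m_\tau$, and the best white policy always transmits. It has $\det K=8$ when $\tau=2$. The choice $X_2=-X_1$ gives $\det K=9$, so $C_{\rm st}>C_{\rm wh}$.

## V. Special Case: The Degenerate Network

Following [1], call the network *degenerate* if the SU does not affect PUrx, so that the $q_t$ are constants.

**Theorem 4.** *Consider a degenerate network with repetition. If $g\sim\mathcal{CN}(0,\bar\gamma_{ps})$ is independent of $h$, then $C_{\rm wh}=C_{\rm st}=C_{\rm out}$.*

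*Proof.* See Appendix D. ∎

For on/off access in this network, one feedback bit per slot is therefore worth exactly as much as the entire received signal.

## VI. Rayleigh Fading and Comparison with Earlier Schemes

We now take the setting evaluated in [1]: Type-I ARQ, $\mathcal P=\{0,1\}$, and independent Rayleigh fading. Put $q_{\rm I}=q(0)$ and $q_{\rm A}=q(1)\ge q_{\rm I}$. The PU throughput is affine in the fraction of active slots. As in [1, Lemma 1], the constraints therefore say that this fraction is at most

$$
\epsilon_{\rm W}=\min\Big\{\frac{(1-q_{\rm I})\epsilon_{\rm PU}}{q_{\rm A}-q_{\rm I}},\ P_{\rm th}\Big\},
$$

where the first entry is infinite if $q_{\rm A}=q_{\rm I}$.

For $1\le j\le D$, let $\mu_j$ be the white policy that is silent in round $j$ and active in all other rounds. Its probability of reaching the silent round and its mean cycle length are

$$
x_j=q_{\rm A}^{j-1},\qquad
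\bar\tau_j=\sum_{i=0}^{j-1}q_{\rm A}^i+q_{\rm A}^{j-1}q_{\rm I}\sum_{i=0}^{D-j-1}q_{\rm A}^i.
$$

Let $\mu_{D+1}$ always transmit, with $x_{D+1}=0$ and $\bar\tau_{D+1}=\bar\tau_D$. Define

$$
C_0=\mathbb E\log(1+\gamma_s),\qquad
L=\psi(\bar\gamma_{ps})-\psi\Big(\frac{\bar\gamma_{ps}}{1+\bar\gamma_s}\Big),
$$

$$
w_j=1-\frac{x_j}{\bar\tau_j},\qquad r_j=C_0w_j-L\,\frac{1-x_j}{\bar\tau_j}.
$$

Time sharing among these policies and the idle policy leads to the quantity

$$
\tilde C=\max\Big\{\sum_{j=1}^{D+1}\alpha_jr_j:\ \alpha_j\ge0,\ \sum_j\alpha_j\le1,\ \sum_j\alpha_jw_j\le\epsilon_{\rm W}\Big\}. \tag{9}
$$

This is the nondecreasing concave envelope of $(0,0)$ and the points $(w_j,r_j)$, evaluated at $\epsilon_{\rm W}$.

**Theorem 5.** *For all average SNRs, primary rates, deadlines and constraints,*

$$
\tilde C-2\log2\le C_{\rm wh}\le C_{\rm st}\le C_{\rm out}\le\tilde C+3\log2.
$$

*The lower bound is achieved by time sharing the policies $\mu_j$ with idling, without feedback from SUrx.*

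*Proof.* See Appendix E. ∎

Since $r_1=C_0w_1$, Theorem 5 and (4) give

$$
\epsilon_{\rm W}C_0-2\log2\le C_{\rm wh}\le C_{\rm out}\le\epsilon_{\rm W}C_0
\qquad\text{if }\epsilon_{\rm W}\le w_1.
$$

In this regime the SU comes within two bits of the interference-free rate, however strong the PU signal is and whether or not it can be decoded. The parameters used in [1] are $D=5$, $q_{\rm I}\approx0.38$, $q_{\rm A}\approx0.68$ and $\epsilon_{\rm PU}=0.2$. They lie in this regime, with $\epsilon_{\rm W}\approx0.41$ and $w_1\approx0.48$.

**Corollary 1.** *Let $D\ge2$, $\bar\gamma_s=\bar\gamma_{ps}=P$ and $e^R-1=\bar\gamma_p=P^2$. Keep $\bar\gamma_{sp}$, $\epsilon_{\rm PU}$ and $P_{\rm th}$ fixed. As $P\to\infty$,*

$$
C_{\rm wh}\ge(\epsilon_{\rm W}\wedge w_1)\log P-O(1)\to\infty,
$$

*whereas FIC/BIC and chain decoding achieve at most $1+o(1)$, for any access policy and any packet rates.*

*Proof.* The probabilities $q_{\rm I},q_{\rm A}\in(0,1)$ do not depend on $P$. Hence $\epsilon_{\rm W}\wedge w_1$ is a positive constant, and the first claim follows from Theorem 5.

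The schemes of [1]–[3] recover each SU packet from a single slot. The packet's rate is at most $\log(1+\gamma_s/(1+\gamma_{ps}))$ unless the PU packet is decoded. In that case the rate is at most $\log(1+\gamma_s)$, and necessarily $m_\tau\ge R$. Their throughput is thus at most

$$
\mathbb E\log(1+\gamma_s/\gamma_{ps})+DC_0\Pr(m_D\ge R)\le1+D^2e^{-P/D}\log(1+P).
$$

Here we used $\Pr(\log(1+\gamma_s/\gamma_{ps})>x)=e^{-x}$. ∎

The bound in this proof allows perfect rate adaptation in every slot. The unbounded loss is therefore caused by requiring the primary packet to be decoded before it is cancelled.

## VII. Conclusion

We have characterized the capacity of secondary access under a primary ARQ process, with state feedback and with output feedback. Linear Gaussian policies are optimal among all codes, and white policies lose at most one bit. Under Rayleigh fading, a silent round protects a whole cycle up to a bounded loss, which can give an unbounded gain over chain decoding. The results assume an oblivious primary receiver and place no limit on the secondary decoding delay. Removing either assumption remains open.

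## Appendix A: Two Lemmas

For $A\in\mathbb C^{k\times d}$, let $f_A$ be the density of $\mathbf T=A\mathbf S+\mathbf Z$. Let $\varphi_A$ be the density of a $k\times n$ matrix with i.i.d. $\mathcal{CN}(0,I+AA^*)$ columns.

**Lemma 1.** *Fix $A$ and let $n\to\infty$.*

*(a) If $\mathcal I(A)\le R$, then $\mathrm{KL}(f_A\|\varphi_A)=o(n)$.*

*(b) For every $A$, $-\frac1n\log f_A(\mathbf T)\to k\log(\pi e)+(\mathcal I(A)\wedge R)$ in $L^1$. For fixed $k$, the $L^1$ norm of the left side is bounded uniformly in $n$ and $A$.*

*Proof.* Since $\mathbb E\mathbf T\mathbf T^*=n(I+AA^*)$,

$$
\mathrm{KL}(f_A\|\varphi_A)=n\mathcal I(A)-I(J;\mathbf T). \tag{10}
$$

If $\mathcal I(A)>R$, Fano's inequality gives $I(J;\mathbf T)=nR+o(n)$.

Suppose $\mathcal I(A)\le R$ and $A\ne0$; the case $A=0$ is trivial. Given $\delta>0$, choose $\kappa>1$ with $\mathcal I(\kappa A)=R+\delta$. Dividing by $\kappa$ and adding independent Gaussian noise of variance $1-\kappa^{-2}$ maps $f_{\kappa A}$ to $f_A$ and $\varphi_{\kappa A}$ to $\varphi_A$. By data processing and (10), $\mathrm{KL}(f_A\|\varphi_A)\le n\delta+o(n)$. This proves (a), and shows that $I(J;\mathbf T)/n\to\mathcal I(A)\wedge R$ for every $A$.

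The information density $\imath=\log\varphi_0(\mathbf Z)-\log f_A(\mathbf T)$ is at most $nR_n$. Also,

$$
\imath=\log\frac{\varphi_0(\mathbf Z)}{\varphi_A(\mathbf T)}+\log\frac{\varphi_A(\mathbf T)}{f_A(\mathbf T)}.
$$

The first term divided by $n$ tends to $\mathcal I(A)$ in $L^1$, because $\mathbf Z\mathbf Z^*/n\to I$ and $\mathbf T\mathbf T^*/n\to I+AA^*$ in $L^1$. The positive part of the second term has mean at most $\mathbb E[\varphi_A(\mathbf T)/f_A(\mathbf T)]=1$.

Thus the positive part of $\imath/n-(\mathcal I(A)\wedge R)$ tends to zero in $L^1$. The mean of this variable also tends to zero, so the variable itself tends to zero in $L^1$. Since $-\frac1n\log\varphi_0(\mathbf Z)\to k\log(\pi e)$ in $L^1$, the limit in (b) follows. The uniform bound follows from $\imath\le nR_n$ and $\mathbb Ee^{-\imath}\le1$. ∎

Put $\Lambda(\mathbf Y)=\log\det\big((I+\mathbf Y\mathbf Y^*)/n\big)$. Given a codeword $\mathbf S$, let $\mathbf Y_\perp=\mathbf Y-\mathbf Y\mathbf S^*\mathbf S/n$ be the part of $\mathbf Y$ orthogonal to its rows.

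**Lemma 2.** *For $k\le D$ and $n>d$, there is a probability density $Q_k$ on $\mathbb C^{k\times n}$, depending only on the PU codebook, such that for every $\mathbf Y$ and every codeword $\mathbf S$,*

$$
-\log Q_k(\mathbf Y)\le nk\log(\pi e)+n\min\{\Lambda(\mathbf Y),\,R_n+\Lambda(\mathbf Y_\perp)\}+O\big(\log(n+\|\mathbf Y\|^2)\big).
$$

*The implied constant depends only on $D$.*

*Proof.* Let $H\in\mathbb C^{k\times k}$ and $\mathbf Z\in\mathbb C^{k\times n}$ have independent $\mathcal{CN}(0,1)$ entries. The matrix $H^{-1}\mathbf Z$ has the matrix Cauchy density

$$
\kappa_n(\mathbf Y)=\pi^{-nk}\,\mathbb E\big[|\det H|^{2n}e^{-\|H\mathbf Y\|^2}\big]
=\frac{\pi^{-nk}\,\mathbb E|\det H|^{2n}}{\det(I+\mathbf Y\mathbf Y^*)^{n+k}},
$$

by the substitution $H\mapsto H(I+\mathbf Y\mathbf Y^*)^{1/2}$. The variable $|\det H|^2$ is a product of independent gamma variables of shapes $1,\dots,k$. So $\mathbb E|\det H|^{2n}\ge(n!)^k\ge(n/e)^{nk}$, and

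$$
-\log\kappa_n(\mathbf Y)\le nk\log(\pi e/n)+(n+k)\log\det(I+\mathbf Y\mathbf Y^*). \tag{11}
$$

This is the required bound with $\Lambda(\mathbf Y)$ in place of the minimum.

For each codeword, make a unitary change of coordinates that splits $\mathbf Y$ into $Y'\in\mathbb C^{k\times d}$, along the rows of the codeword, and $Y''\in\mathbb C^{k\times(n-d)}$. Then $Y''Y''^*=\mathbf Y_\perp\mathbf Y_\perp^*$. Applying (11) to each factor shows that the density $\kappa_d(Y')\kappa_{n-d}(Y'')$ satisfies the bound with $\Lambda(\mathbf Y_\perp)$ in place of the minimum.

Let $Q_k$ be the mixture that gives weight $\frac12$ to $\kappa_n$ and weight $\frac12e^{-nR_n}$ to the density of each codeword. ∎

## Appendix B: Achievability in Theorem 1

Fix a policy that is feasible in (5) with $\delta=0$. Multiply each $X_t$ by $\alpha\in(0,1)$, keeping the levels. The resulting reward $\Phi_\alpha$ tends to $\Phi$ pointwise as $\alpha\to1$. Below, $K$ and $K'$ refer to the scaled policy.

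**The scheme in one cycle.** The input is a matrix $\mathbf V\in\mathbb C^{D\times n}$, and the seed is drawn afresh from the shared randomness. In round $t$, SUtx forms the prescribed linear combination. It uses the rows of $\mathbf V$ for the $V_j$, the vectors $\mathbf Y_j-h_j\mathbf X_j$ for the $N_j$, and the codeword decoded from $\mathbf N^{t-1}$ for $S$. If the energy exceeds $np_t$, it sends zero, still at level $p_t$.

Let $\Xi$ consist of the gains, seed and ACKs of the cycle. The levels depend only on the gains and seed, so $\Xi$ is independent of $(\mathbf V,J,\mathbf Z^D)$. Successive cycles are therefore uses of a memoryless channel $\mathbf V\to(\mathbf Y^\tau,\Xi)$, and the costs do not depend on its input.

**Its mutual information.** Give $\mathbf V$ i.i.d. $\mathcal{CN}(0,1)$ entries and fix $\Xi$. Let $\mathbf Y^\circ$ be the output that would result from using the true codeword and omitting the energy test. The variable $S$ is used only when $m_{t-1}>R$, so decoding succeeds with probability tending to one. The energy tests also succeed with probability tending to one, by the law of large numbers and $\alpha<1$. Hence $\Pr(\mathbf Y^\tau\ne\mathbf Y^\circ)\to0$.

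We can write $\mathbf Y^\circ=K'^{1/2}(A\mathbf S+\mathbf Z')$, where $\mathbf Z'$ is standard Gaussian and independent of $\mathbf S$, and $\mathcal I(A)=\log\det K-\log\det K'$. By Lemma 1(b), its density $f^\circ$ satisfies

$$
-\tfrac1n\log f^\circ(\mathbf Y^\circ)\to\tau\log(\pi e)+\min\{\log\det K,\ R+\log\det K'\}.
$$

Let $f$ be the density of $\mathbf Y^\tau$. The probability that $f(\mathbf Y^\tau)>2f^\circ(\mathbf Y^\tau)$ is at most twice the total variation distance between $f$ and $f^\circ$, and so tends to zero.

Given $\mathbf V$, each $\mathbf Y_t$ equals $\mathbf N_t$ plus a function of $\mathbf N^{t-1}$. This map is a bijection that preserves Lebesgue measure. The conditional density of the output is therefore $f_{G_\tau}(\mathbf N^\tau)$. Another application of Lemma 1(b) shows that, for each $\delta>0$,

$$
\frac1n\log\frac{f_{G_\tau}(\mathbf N^\tau)}{f(\mathbf Y^\tau)}\ge\Phi_\alpha-\delta
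$$

with probability tending to one. The negative part of an information density has mean at most $1$. Thus the lower limit of $I(\mathbf V;\mathbf Y^\tau)/n$, for this value of $\Xi$, is at least $\Phi_\alpha$. By Fatou's lemma,

$$
\liminf_n\tfrac1nI(\mathbf V;\mathbf Y^\tau,\Xi)\ge\mathbb E\Phi_\alpha.
$$

By (4) and dominated convergence, the right side tends to $\mathbb E\Phi$ as $\alpha\to1$.

**Coding across cycles.** Fix $\alpha$ near $1$ and then a large $n$. Apply the coding theorem for memoryless channels to $\lfloor(1-\delta)\nu/\mathbb E\tau\rfloor$ cycles. Their lengths are i.i.d., so they fit into $\nu$ slots with probability tending to one as $\nu\to\infty$. Continue the policy with dummy inputs in the remaining slots. By the renewal-reward theorem, the expected cost per slot tends to that of the policy. Hence $\mathbb E\Phi/\mathbb E\tau$ is achievable. ∎

## Appendix C: Converse in Theorem 1

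Fix the SU message, the shared randomness and all earlier cycles. The code and the feedback rule then define a deterministic *strategy* for the next cycle. We extend it to all $D$ rounds as though every round ended in a NACK. This leaves the first $\tau$ rounds unchanged.

**Lemma 3.** *There is a sequence $\varepsilon_n\to0$ with the following property. To every strategy with $n>3D$ there corresponds a linear policy with the same joint law of levels, ACKs and $\tau$, such that*

$$
\mathbb E\log\frac{f_{G_\tau}(\mathbf N^\tau)}{Q_\tau(\mathbf Y^\tau)}\le n(\mathbb E\Phi+\varepsilon_n). \tag{12}
$$

*Proof.* We construct the policy and then take limits along an arbitrary sequence of strategies, one for each $n$. This gives the required uniformity.

**Step 1: The policy.** Give $\mathbb C^n$ the inner product $\mathbf x\mathbf y^*/n$. The rows of $\mathbf S$ are orthonormal. Continue the Gram–Schmidt process with

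$$
\mathbf X_1,\mathbf Z_1,\mathbf X_2,\mathbf Z_2,\dots,\mathbf X_D,\mathbf Z_D,
$$

and call the resulting vectors $\mathbf v_1,\mathbf z_1,\dots,\mathbf v_D,\mathbf z_D$. If a residual vanishes, choose a new orthogonal unit vector by a fixed rule.

Let $\mathsf E$ be the linear isometry from the Gaussian variables of Section III into $\mathbb C^n$ that maps $S$ to $\mathbf S$, $V_t$ to $\mathbf v_t$, and $Z_t$ to $\mathbf z_t$. Then $\hat X_t=\mathsf E^{-1}\mathbf X_t$ lies in $\operatorname{span}(S,V^t,Z^{t-1})$ and has variance at most $p_t$. Let $X_t$ be its orthogonal projection onto $\mathcal A_t$.

The level $p_t$ and the coefficients of $X_t$ are functions of the past gains and of $(J,\mathbf Z^D)$. The latter pair is independent of the gains and of the $U_t$. Taking it as the seed gives a linear policy with the same levels, ACKs and $\tau$ as the strategy.

**Step 2: The projection removes a negligible part.** Fix the gains. Limits in this step are in probability. The noise $\mathbf Z_t$ is independent of the at most $3D$ vectors that precede it, so

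$$
\|\mathbf Z_t-\mathbf z_t\|^2/n\to0. \tag{13}
$$

We claim that

$$
\operatorname{Var}(\hat X_t-X_t)\to0. \tag{14}
$$

We use the following consequence of Lemma 1(a). If $\mathcal I(A)\le R$, then events $E_n$ with exponentially small probability under $\varphi_A$ have vanishing probability under $f_A$. Indeed, data processing gives

$$
f_A(E_n)\le\frac{\mathrm{KL}(f_A\|\varphi_A)+\log2}{-\log\varphi_A(E_n)}. \tag{15}
$$

Introduce an auxiliary observation $\mathbf T=\eta\mathbf S+\mathbf Z_0$, with independent noise $\mathbf Z_0$ and a small fixed $\eta>0$. Note that $\mathbf X_t\mathbf Z_0^*/n\to0$.

*State feedback.* By (13), it suffices to show that $\mathbf X_t\mathbf Z_j^*/n\to0$ for $j<t$, and that $\mathbf X_t\mathbf S^*/n\to0$. With the gains fixed, $\mathbf X_t$ ranges over a fixed set of at most $2^{D\beta_n}=e^{o(n)}$ vectors. Each such vector $\mathbf x$ satisfies

$$
\Pr(|\mathbf x\mathbf Z_j^*|>n\delta)\le e^{-n\delta^2}.
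$$

A union bound gives the first limit. Under $\varphi_{\eta I}$, the same union bound shows that $\max_{\mathbf x}\|\mathbf x\mathbf T^*\|>n\delta$ has exponentially small probability. Choose $\eta$ with $\mathcal I(\eta I)\le R$. Then (15) gives $\mathbf X_t\mathbf T^*/n\to0$, and the second limit follows.

*Output feedback, $m_{t-1}>R$.* Here $\mathcal A_t=\operatorname{span}(S,V^t,Z^{t-1})$, so $X_t=\hat X_t$.

*Output feedback, $m_{t-1}<R$.* Define the matrix $B$ by $\mathbb E[S\mid N^{t-1}]=BN^{t-1}$ in the Gaussian model. The entries of $S-BN^{t-1}$ span the orthogonal complement of $\mathcal A_t$ in $\operatorname{span}(S,V^t,Z^{t-1})$. By (13), it suffices to show that

$$
\mathbf X_t(\mathbf S-B\mathbf N^{t-1})^*/n\to0. \tag{16}
$$

Let $A$ stack $G_{t-1}$ and $\eta I$, with $\eta$ so small that $\mathcal I(A)\le R$. The pair $(\mathbf N^{t-1},\mathbf T)$ has density $f_A$. Under $\varphi_A$, the matrix $\mathbf T-\eta B\mathbf N^{t-1}$ has i.i.d. centered Gaussian columns and is independent of $\mathbf N^{t-1}$.

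By induction in (1), $\mathbf X_t$ is a function of $\mathbf N^{t-1}$, and $\|\mathbf X_t\|^2\le n$. Hence the event

$$
\|\mathbf X_t(\mathbf T-\eta B\mathbf N^{t-1})^*\|>n\delta
$$

has exponentially small probability under $\varphi_A$. Now (15) gives (16). This proves (14) in all cases.

**Step 3: The reward.** By (13) and (14), $\|\mathbf Y_t-\mathsf EY_t\|^2/n\to0$ for every $t\le D$. Writing $\mathbf Y=\mathbf Y^\tau$, we obtain

$$
\mathbf Y\mathbf Y^*/n-K\to0,\qquad \mathbf Y_\perp\mathbf Y_\perp^*/n-K'\to0.
$$

For fixed gains, $K$ and $K'$ have bounded norm and determinant at least $1$. They therefore lie in a compact set of positive definite matrices. Consequently

$$
\Delta_n=\min\{\Lambda(\mathbf Y),R_n+\Lambda(\mathbf Y_\perp)\}-\min\{\log\det K,R+\log\det K'\}
$$

tends to zero in probability. This holds for almost all gains, and hence also unconditionally.

Moreover, $\Delta_n\le D\log(1+\|\mathbf Y^D\|^2/n)$. The right side is bounded in $L^2$, since the SNRs have finite means. Thus $\mathbb E\Delta_n^+\to0$, and Lemma 2 yields

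$$
-\tfrac1n\mathbb E\log Q_\tau(\mathbf Y^\tau)\le\mathbb E\big[\tau\log(\pi e)+\min\{\log\det K,R+\log\det K'\}\big]+o(1).
$$

Finally, Lemma 1(b) and dominated convergence over the gains give

$$
\sum_{t=1}^D\mathbb E\Big|\tfrac1n\log f_{G_t}(\mathbf N^t)+t\log(\pi e)+(m_t\wedge R)\Big|\to0.
$$

This controls the term with $t=\tau$, even though $\tau$ depends on the noise. The last two displays prove (12). ∎

**Completion of the converse.** Take a code as in Definition 1. Let the SU idle after slot $\nu$ until the current cycle ends. Let $O$ contain all outputs, gains and ACKs up to that time. We condition on the shared randomness in all likelihoods and mutual informations.

Given $M$, each signal and level is determined by the earlier part of $O$. We take densities with respect to the law of the gains, counting measure for the ACKs, and Lebesgue measure for the outputs. After averaging over the independent PU messages, the density of $O$ given $M$ is a product over cycles. Each factor is $f_{G_\tau}(\mathbf N^\tau)$ times a product of ACK/NACK probabilities, which is at most $1$.

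Compare this with the law under which the ACKs are fair coin tosses, the gains have their true law, and each cycle's output has density $Q_\tau$. This reference law does not depend on $M$. Therefore

$$
I(M;O)\le\mathbb E\sum_{\rm cycles}\Big[\tau\log2+\log\frac{f_{G_\tau}(\mathbf N^\tau)}{Q_\tau(\mathbf Y^\tau)}\Big].
$$

There are at most $\nu$ cycles, and whether a given cycle occurs is determined by the earlier ones. Applying Lemma 3 conditionally on $M$ and the past gives

$$
I(M;O)\le n\,\mathbb E\sum_{\rm cycles}\Phi+n\nu\varepsilon_n+(\nu+D)\log2.
$$

Now mix the linear policies of all cycles and histories, with weights proportional to their probabilities of occurrence. The mixture is a linear policy. Its mean reward, cost and length equal the corresponding expected totals divided by the expected number of cycles. The expected total length lies in $[\nu,\nu+D]$, and the expected total cost is at most $\delta\nu+O(1)$. Since $\nu\ge1/\delta$,

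$$
\mathbb E\sum_{\rm cycles}\Phi\le(\nu+D)\,\Gamma(O(\delta)).
$$

Fano's inequality gives $(1-\delta)(r-\delta)n\nu\le I(M;O)+\log2$. Divide by $n\nu$ and let $\delta\to0$. The continuity of $\Gamma$ at $0$ gives $r\le\Gamma(0)$. ∎

## Appendix D: Proofs of Theorems 2–4

**Proof of Theorem 2.** Write $\ell=\ell_{t-1}$ and $m=m_{t-1}$. For repetition, $\operatorname{Var}(S\mid Y^{t-1})=e^{-\ell}$. So $\tilde S=e^{\ell/2}(S-\mathbb E[S\mid Y^{t-1}])$ has unit variance. Decompose

$$
X_t=\mathbb E[X_t\mid Y^{t-1}]+z\tilde S+X',
$$

where $X'$ is independent of $(Y^{t-1},S)$ and has variance $y$. Then $y+|z|^2\le p_t$, and

$$
a_t=\log(1+|h_t|^2y),\qquad b_t=\log\big(1+|h_t|^2y+|h_tz+g_te^{-\ell/2}|^2\big). \tag{17}
$$

These identities give (7), and the stated rewards sum to (3).

It remains to find the possible pairs $(y,z)$. The space $\mathcal A_t$ contains $Y^{t-1}$. Also, $\operatorname{Var}(S\mid\mathcal A_t)$ equals $e^{-m}$ if $m<R$ and $0$ if $m>R$. The projection $\hat S$ of $\tilde S$ onto $\mathcal A_t$ thus has variance $\rho^2$.

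The variable $X_t-\mathbb E[X_t\mid Y^{t-1}]$ lies in $\mathcal A_t$, has variance $y+|z|^2$, and has covariance $z$ with $\hat S$. The Cauchy–Schwarz inequality gives (6). Conversely, $\hat S$, $V_t$ and $Y^{t-1}$ are independent, so every pair in (6) is realized by

$$
X_t=\frac z{\rho^2}\hat S+\sqrt{y+|z|^2-|z|^2/\rho^2}\;V_t.
$$

If $\rho=0$, then $z=0$ and we take $X_t=\sqrt y\,V_t$. Hence linear policies and policies of the decision process attain the same rewards and costs over a cycle. The claim follows from Theorem 1 and the renewal-reward theorem. ∎

**Proof of Theorem 3.** The first two inequalities follow from inclusions between the classes of policies.

Put $v(\ell)=e^{-\ell}$ for repetition and $v(\ell)=1$ for IR. A white policy has $a_t^{\rm w}=\log(1+p_t|h_t|^2)$ and $\ell_t^{\rm w}=F_t(\ell_{t-1}^{\rm w})$, where

$$
F_t(\ell)=\ell+\log\Big(1+\frac{|g_t|^2v(\ell)}{1+p_t|h_t|^2}\Big).
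$$

In both formats, $F_t$ is nondecreasing and 1-Lipschitz.

Take any linear policy, and compare it with the white policy that uses the same levels. Conditionally on $Y^{t-1}$, let $X_t$ and $S_t$ have variances $x\le p_t$ and $\sigma^2\le v(\ell_{t-1})$, and covariance $\chi$. Then

$$
e^{b_t}=1+|h_t|^2x+|g_t|^2\sigma^2+2\operatorname{Re}(h_tg_t^*\chi),\qquad
2|h_tg_t\chi|\le|h_t|^2x+|g_t|^2\sigma^2.
$$

Let $\delta_t=\log\big(1+[\cos\arg(h_tg_t^*\chi)]^+\big)$, with $\delta_t=0$ if $h_tg_t^*\chi=0$. It follows that

$$
b_t\le\log\big(1+p_t|h_t|^2+|g_t|^2v(\ell_{t-1})\big)+\delta_t.
$$

Equivalently, $\ell_t\le F_t(\ell_{t-1})+(a_t^{\rm w}-a_t)+\delta_t$. The last two terms are nonnegative, so induction gives

$$
\ell_t\le\ell_t^{\rm w}+\sum_{j\le t}(a_j^{\rm w}-a_j+\delta_j).
$$

By (3), $\Phi\le\Phi^{\rm w}+\sum_{t\le\tau}\delta_t$. The general bound follows from $\delta_t\le\log2$.

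Both $\chi$ and the event $\{\tau\ge t\}$ are determined by variables independent of $(h_t,g_t)$. Under circular symmetry, the conditional mean of $\delta_t$ is therefore at most

$$
\frac1\pi\int_0^{\pi/2}\log(1+\cos\vartheta)\,d\vartheta=\frac{2\mathsf G}\pi-\frac{\log2}2<0.237,
$$

where $\mathsf G$ is Catalan's constant.

For IR with state feedback, $S_t$ is independent of $(X_t,Y^{t-1})$. Then $\chi=0$ and $\delta_t=0$. ∎

**Proof of Theorem 4.** In a degenerate network, $\mathbb E\tau$ and $\mathbb E(m_\tau\wedge R)$ do not depend on the policy, and only the power constraint matters. The convexity and strict feasibility noted in Section III also hold for white policies. Let $\lambda\ge0$ be a Lagrange multiplier for the white problem. It suffices to show that white policies maximize

$$
\mathbb E\Big[\sum_{t\le\tau}(a_t-\lambda p_t)+(\ell_\tau\wedge R)\Big]
$$

among all linear policies.

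The optimal white continuation values are $\Psi_D(\ell)=\ell\wedge R$ and, with $q_0=1$,

$$
\Psi_{t-1}(\ell)=(1-q_{t-1})(\ell\wedge R)+q_{t-1}\max_{p_t\in\mathcal P}\mathbb E\big[a_t^{\rm w}-\lambda p_t+\Psi_t(F_t(\ell))\big].
$$

Each $\Psi_t$ is nondecreasing and 1-Lipschitz. Fix $\ell$ and $p$. Let $(a,b)$ be given by (17) for some $y+|z|^2\le p$, and let $(a^{\rm w},b^{\rm w})$ correspond to $(y,z)=(p,0)$. Put $\Delta=b-a$ and $\Delta^{\rm w}=b^{\rm w}-a^{\rm w}$. By backward induction, it is enough to prove that

$$
\mathbb E[a+\Psi_t(\ell+\Delta)]\le\mathbb E[a^{\rm w}+\Psi_t(\ell+\Delta^{\rm w})]. \tag{18}
$$

Condition on $h$. Among disks of a given radius, the centered disk has the largest probability under a centered circular Gaussian law (Anderson's inequality [16]). Thus $|hz+ge^{-\ell/2}|$ stochastically dominates $|g|e^{-\ell/2}$. Since $y\le p$, it follows that $\Delta$ stochastically dominates $\Delta^{\rm w}$. The function $u\mapsto\Psi_t(\ell+u)-u$ is nonincreasing, so

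$$
\mathbb E[\Psi_t(\ell+\Delta)-\Delta]\le\mathbb E[\Psi_t(\ell+\Delta^{\rm w})-\Delta^{\rm w}].
$$

Jensen's inequality over the phase of $g$ gives $\mathbb Eb\le\mathbb Eb^{\rm w}$. Adding the two inequalities proves (18). ∎

## Appendix E: Proof of Theorem 5

Take a white policy, and let $k$ be its number of active rounds in a cycle. Write $|g_t|^2=\bar\gamma_{ps}\xi_t$ and $|h_t|^2=\bar\gamma_s\zeta_t$, where $\xi_t,\zeta_t$ are independent unit exponentials. Sums below run over $t\le\tau$. The first term of (8) has mean $C_0\mathbb Ek$. The interference loss is

$$
\Delta=\psi(u)-\psi(s)\ge0,\qquad u=\bar\gamma_{ps}\sum\xi_t,\qquad s=\sum\frac{\bar\gamma_{ps}\xi_t}{1+p_t\bar\gamma_s\zeta_t}.
$$

**Step 1: The loss is approximately $L\cdot1\{k=\tau\}$.** We use $\psi(cx)\le\psi(x)+\log^+c$ and the values

$$
\mathbb E\log^+\xi=\int_1^\infty\frac{e^{-x}}x\,dx<0.2194,\qquad\mathbb E\log^+(1/\xi)<0.7967.
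$$

The second mean exceeds the first by Euler's constant.

If round $j\le\tau$ is silent, then $s\ge\bar\gamma_{ps}\xi_j$. If no round is silent, then

$$
s\ge\frac{\bar\gamma_{ps}}{1+\bar\gamma_s}\cdot\frac{\xi_1}{\max\{1,\zeta_1\}}.
$$

In both cases,

$$
\Delta\le L\cdot1\{k=\tau\}+\log^+\sum\xi_t+\sum\big[\log^+(1/\xi_t)+\log^+\zeta_t\big].
$$

By $\log^+x\le x/e$ and Wald's identity, the error terms have total mean at most $1.384\,\mathbb E\tau$.

For the other direction, suppose that no round is silent. Since $1+\bar\gamma_s\zeta_t\ge(1+\bar\gamma_s)(1\wedge\zeta_t)$,

$$
\psi(s)\le\psi\Big(\frac{\bar\gamma_{ps}}{1+\bar\gamma_s}\Big)+\log^+\sum\xi_t+\sum\log^+(1/\zeta_t).
$$

Also, $\psi(u)\ge\psi(\bar\gamma_{ps})-\log^+(1/\xi_1)$ and $\log^+\sum\xi_t\le\log^+\xi_1+\sum_{t\ge2}\xi_t$. Together with $\Delta\ge0$, these show that in every cycle

$$
\Delta\ge L\cdot1\{k=\tau\}-|\log\xi_1|-\sum_{t\ge2}\xi_t-\sum\log^+(1/\zeta_t).
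$$

The three error terms have total mean at most $1.813\,\mathbb E\tau$. Therefore every white policy satisfies

$$
-1.384\le\frac{\mathbb E\Phi}{\mathbb E\tau}-\frac{C_0\mathbb Ek-L\Pr(k=\tau)}{\mathbb E\tau}\le1.813. \tag{19}
$$

**Step 2: The second ratio in (19) has maximum $\tilde C$ subject to $\mathbb Ek\le\epsilon_{\rm W}\mathbb E\tau$.** Under $\mu_j$, this ratio is $r_j$ and $\mathbb Ek/\mathbb E\tau=w_j$. Time sharing therefore attains $\tilde C$.

For the upper bound, linear programming duality in (9) gives $\lambda\ge0$ such that

$$
\tilde C=\lambda\epsilon_{\rm W}+\eta,\qquad\eta=\max\{0,\max_j(r_j-\lambda w_j)\}.
$$

It suffices to show that every white policy satisfies

$$
(C_0-\lambda)\mathbb Ek-L\Pr(k=\tau)-\eta\,\mathbb E\tau\le0. \tag{20}
$$

After conditioning on the seed and all $D$ pairs of gains, the policy is a fixed on/off pattern. So we need only consider such patterns. Inequality (20) holds for each $\mu_j$ by the definition of $\eta$, and it is immediate if $\lambda\ge C_0$.

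Suppose $\lambda<C_0$. Then $\eta\le C_0-\lambda$, because $r_j-\lambda w_j\le(C_0-\lambda)w_j$. An active round contributes $C_0-\lambda-\eta\ge0$ to (20), and a silent round contributes $-\eta\le0$.

Let $j$ be the first silent round of the pattern, if there is one, and make all later rounds active. This leaves $\Pr(k=\tau)=\Pr(\tau<j)$ unchanged. It raises the contribution of each later round to the nonnegative value $C_0-\lambda-\eta$. It does not lower the probability of reaching any round, since $q_{\rm A}\ge q_{\rm I}$. The left side of (20) thus does not decrease, and the new pattern is $\mu_j$. This proves (20).

By (19), $\tilde C-1.384\le C_{\rm wh}\le\tilde C+1.813$. Theorem 3 then gives $C_{\rm out}\le\tilde C+2.05$. Since $1.384<2\log2$ and $2.05<3\log2$, the theorem follows. ∎
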